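\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Nk}{N_{k,n}}
\newcommand{\Nkg}{N_{k,n}^{(g)}}
\newcommand{\const}{c^\star}
\newcommand{\law}{\xrightarrow{\mathcal{L}}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

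\begin{document}

\title[Critical Points of Random Distance Functions]{Critical Points of Random
Distance Functions:\\ One Elementary Proof for All Regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60D05, 60F05, 60G55, 55U10}
\keywords{Distance function, critical points, \v{C}ech complex, Poisson process,
central limit theorem}

\begin{abstract}
Bobrowski and Adler found the limiting mean, variance and distribution of the
number of index $k$ critical points of the distance to a Poisson process, in the
subcritical, critical and supercritical regimes. We prove these results by one
short argument, under the original hypotheses. A single variance identity gives
the limiting moments, and also shows that the count is a sum of independent
variables up to a negligible error. The only tools are the Mecke formula,
Lebesgue's differentiation theorem and Lyapunov's central limit theorem. We also
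correct the formula for the limiting variance, and show that it is at least the
square of the limiting mean.
\end{abstract}

\maketitle

\section{Introduction}

Given a finite set $\cP\subset\R^d$, write
\[
d_{\cP}(x):=\min_{p\in\cP}\|x-p\|,\qquad x\in\R^d .
\]
The sublevel sets of $d_\cP$ are unions of balls, and their topology is governed
by the critical points of $d_\cP$. Bobrowski and Adler \cite{BA} took $\cP$ to be
a Poisson process of intensity $nf$, and studied the number $\Nk$ of critical
points with index $k$ and value at most $r_n$. They found that $\Nk$ vanishes, or
has a Poisson limit, or has a Gaussian limit, with a normalization that depends
on whether $nr_n^d$ tends to zero, to a positive constant, or to infinity.

Our purpose is to prove all of these limit theorems at once. The argument has
three steps.
\begin{enumerate}
\item Every critical point is the center of an empty ball. The variance of the
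number of such balls \emph{in any prescribed family} is an explicit integral.
Rescaling it gives the limiting mean and variance.
\item The same integral shows that the balls cut by a suitably shifted grid are
negligible. The remaining balls lie in disjoint cubes, and different cubes
contribute independently. The cubes need only be logarithmically larger than a
typical ball, so the trivial bound on the contribution of a cube is enough for
Lyapunov's theorem.
\item The limiting variance is positive because $\Nk$ is correlated with the total
number of points.
\end{enumerate}
No mixed moment of order higher than two is computed, and there is no use of
Stein's method or of a stabilization theorem. Irregular densities and unbounded
supports need no separate treatment.

Section \ref{sec:crit} contains the definitions. Sections \ref{sec:results} and
\ref{sec:cech} state the results, which are Theorems 3.1--3.3 and 3.5--3.8,
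Proposition 3.9 and Corollary 4.2 of \cite{BA}. One constant has to be changed:
the expression for the limiting variance in \cite{BA} omits an indicator and is
incorrect as printed (Remark \ref{rem:correction}). Sections
\ref{sec:notation}--\ref{sec:euler} contain the proofs, and the three classical
tools are stated in the appendix.

We close with the relation to earlier work. The proof in \cite{BA} computes
variances case by case. It then uses two versions of Stein's method for dependency
graphs, bounds on third and fourth moments that are only outlined outside the
subcritical regime, and an exhaustion of $\R^d$ by compact sets. Schulte and
Yukich \cite[Section 3.3]{SY} later obtained multivariate normal approximations
for these counts from a general theory based on stabilization and second order
Poincar\'e inequalities (see also \cite{LSY}). That theory gives rates of
convergence, which we do not pursue, but it is much heavier than what is needed
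here.

The closest method is that of Trinh \cite{Trinh}, who proves central limit
theorems for stabilizing functionals, with compactly supported densities and at
the scale $n^{-1/d}$. The plan of combining independent cubes, Lyapunov's theorem
and Lebesgue points is found there, and blocking itself goes back to Bernstein.
Trinh controls the error with the Poincar\'e inequality, moment and stabilization
conditions on the add-one cost, a coupling with homogeneous processes, and an
iterated limit. Here all of that is replaced by averaging the variance identity
over shifts of the grid (Lemma \ref{lem:cut}), which also covers the subcritical
regime and its Poisson limit. Shifting a grid is a standard device (e.g.\
\cite{HM}), and the Mecke expansion and change of variables are those of
\cite{BA,Penrose}. The third step is an instance of the Cram\'er--Rao inequality;
see \cite{ST} for general lower bounds on variances of Poisson functionals.
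Incomplete Gamma functions as in \eqref{eq:gamma2} appear, for homogeneous
processes, in \cite{ENR}. The grouping of simplices in Section \ref{sec:euler} is
taken from \cite{BE}.

\section{Critical Points of the Distance Function}\label{sec:crit}

We use the notion of critical point from \cite{BA}, which comes from the Morse
theory of \cite{GR}.

\begin{defn}
Let $1\le k\le d$. A point $c$ is a \emph{critical point of $d_\cP$ of index $k$}
if the points of $\cP$ nearest to $c$ form an affinely independent set $\cY$ of
size $k+1$, and $c$ lies in the relative interior $\conv^\circ(\cY)$ of their
convex hull.
\end{defn}

For an affinely independent set $\cY$, let $C(\cY)$ be the point of its affine
hull that is equidistant from its points. Let $R(\cY)$ be the common distance, and
$B(\cY)$ the open $d$-dimensional ball with this center and radius. For
$r\in(0,\infty]$ put
\[
h_r(\cY):=\ind\{C(\cY)\in\conv^\circ(\cY),\ R(\cY)\le r\},\qquad h:=h_\infty .
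\]
For affinely dependent $\cY$, any expression containing the factor $h_r(\cY)$ is
read as zero. Note that
\begin{equation}\label{eq:diam}
h(\cY)=1\quad\Longrightarrow\quad R(\cY)\le\diam\cY\le 2R(\cY).
\end{equation}

Call $\cP$ \emph{generic} if $\cP\cap\partial B(\cY)=\cY$ for every affinely
independent $\cY\subset\cP$ with $|\cY|\ge2$. In this case the critical points of
index $k$ and value at most $r$ correspond bijectively, via $c=C(\cY)$, to the
sets $\cY\subset\cP$ of size $k+1$ with $h_r(\cY)=1$ and
$\cP\cap B(\cY)=\emptyset$.

\section{Main Results}\label{sec:results}

Fix $1\le k\le d$ and a bounded probability density $f$ on $\R^d$. Let $\cP_n$ be
a Poisson process with intensity measure $\nu_n(dx)=nf(x)\,dx$. Spheres are null
sets, so $\cP_n$ is almost surely generic. The number of critical points of index
$k$ and value at most $r_n$ is therefore
\begin{equation}\label{eq:N}
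\Nk=\sum_{\cY\subset\cP_n,\ |\cY|=k+1}h_{r_n}(\cY)\,
\ind\{\cP_n\cap B(\cY)=\emptyset\}.
\end{equation}
We assume that $nr_n^d\to\lambda\in[0,\infty]$. We write $\omega_d$ for the volume
of the unit ball, $(0,\by)$ for $(0,y_1,y_2,\dots)$, and
\[
V_k:=\int_{(\R^d)^k}h_1(0,\by)\,d\by .
\]
The integrand has bounded support, and equals $1$ near any small regular
$k$-simplex with a vertex at the origin. Hence $0<V_k<\infty$.

\subsection{The Subcritical Range ($\lambda=0$)}

\begin{thm}[Limit mean and variance]\label{thm:sub_mom}
If $\lambda=0$, then
\[
\lim_{n\to\infty}\frac{\E\Nk}{n^{k+1}r_n^{dk}}
=\lim_{n\to\infty}\frac{\Var\Nk}{n^{k+1}r_n^{dk}}
=\mu_k:=\frac{V_k}{(k+1)!}\int_{\R^d}f^{k+1}(x)\,dx .
\]
\end{thm}

\begin{thm}[Limit distribution]\label{thm:sub_dist}
Suppose that $\lambda=0$ and $n^{k+1}r_n^{dk}\to\alpha\in[0,\infty]$.
\begin{enumerate}
\item If $\alpha=0$, then $\Nk\to0$ in $L^2$.
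\item If $0<\alpha<\infty$, then $\Nk\law\mathrm{Poisson}(\alpha\mu_k)$.
\item If $\alpha=\infty$, then
$(n^{k+1}r_n^{dk})^{-1/2}(\Nk-\E\Nk)\law\cN(0,\mu_k)$.
\end{enumerate}
\end{thm}

\subsection{The Critical and Supercritical Ranges ($0<\lambda\le\infty$)}

When $\lambda=\infty$, and only then, we assume as in \cite{BA} that $f$ vanishes
outside a compact convex set $D$ and that $f\ge f_{\min}>0$ on $D$. We do not need
$r_n\to0$. In particular we allow $r_n\equiv\infty$, so that the next three
theorems also apply to the \emph{global} count $\Nkg$ of all critical points of
index $k$. Set
\begin{equation}\label{eq:theta}
(\theta,\rho):=(\lambda,1)\ \text{ if }\lambda<\infty,\qquad
(\theta,\rho):=(1,\infty)\ \text{ if }\lambda=\infty .
\end{equation}

\begin{thm}[Limit mean]\label{thm:mean}
If $\lambda\in(0,\infty]$, then $n^{-1}\E\Nk\to\gamma_k(\lambda)$, where
\begin{align}
\gamma_k(\lambda)&:=\frac{\theta^k}{(k+1)!}\int_{\R^d}\int_{(\R^d)^k}
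f^{k+1}(x)\,h_\rho(0,\by)\,e^{-\theta\omega_df(x)R^d(0,\by)}\,d\by\,dx
\label{eq:gamma1}\\
&\phantom{:}=b_k\int_{\R^d}f(x)\int_0^{\lambda\omega_df(x)}u^{k-1}e^{-u}\,du\,dx,
\qquad b_k:=\frac{kV_k}{(k+1)!\,\omega_d^k}.\label{eq:gamma2}
\end{align}
In particular $\gamma_k(\lambda)>0$, and
\[
\lim_{\lambda\to\infty}\gamma_k(\lambda)=\gamma_k(\infty)
=\frac1{(k+1)!}\int_{(\R^d)^k}h(0,\by)\,e^{-\omega_dR^d(0,\by)}\,d\by .
\]
\end{thm}

The variance involves pairs of sets with $j$ common points. For $0\le j\le k+1$
put
\[
m_j:=2k+2-j,\qquad q_j:=\frac{1}{j!\,((k+1-j)!)^2}.
\]
Given $\bx\in(\R^d)^{m_j}$, let $\cY$ consist of its first $k+1$ entries and
$\cY'$ of its last $k+1$ entries, and write $B=B(\cY)$ and $B'=B(\cY')$. For a
measure $\nu$, define
\begin{equation}\label{eq:K}
K_j(\bx;\nu):=\ind\{\text{no }x_i\text{ lies in }B\cup B'\}\,e^{-\nu(B\cup B')}
-\ind\{j=0\}\,e^{-\nu(B)-\nu(B')} .
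\end{equation}
Finally, with $\cY$ and $\cY'$ taken from $\bx=(0,\by)$, and for any
$\lambda\in[0,\infty]$, let
\begin{equation}\label{eq:J}
J_j:=q_j\int_{\R^d}\int_{(\R^d)^{m_j-1}}f^{m_j}(x)\,h_\rho(\cY)h_\rho(\cY')\,
K_j\big((0,\by);\,\theta f(x)\vol\big)\,d\by\,dx .
\end{equation}

\begin{thm}[Limit variance]\label{thm:var}
If $\lambda\in(0,\infty]$, then the integrals $J_j$ converge absolutely, and
\[
\lim_{n\to\infty}n^{-1}\Var\Nk=\sigma_k^2(\lambda):=
\sum_{j=0}^{k+1}\theta^{m_j-1}J_j\ \ge\ \gamma_k(\lambda)^2>0 .
\]
\end{thm}

\begin{thm}[CLT]\label{thm:clt}
If $\lambda\in(0,\infty]$, then
$n^{-1/2}(\Nk-\E\Nk)\law\cN(0,\sigma_k^2(\lambda))$.
\end{thm}

\begin{prop}\label{prop:global}
If $\lambda=\infty$, there are $\const,\kappa>0$, depending only on $d$ and $f$,
such that
\[
\E|\Nkg-\Nk|\le\const\,n\,e^{-\kappa nr_n^d}.
\]
In particular, this tends to zero if $nr_n^d\ge D^\star\log n$, where
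$D^\star:=2/\kappa$.
\end{prop}

\begin{rem}\label{rem:correction}
The expression for $\sigma_k^2(\lambda)$ in \cite[Section 8.2]{BA} is the one
above without the first indicator in \eqref{eq:K}. That indicator is needed,
because a point of $\cY'$ inside $B(\cY)$ prevents $\cY$ from being critical. (It
does appear in the later computation in \cite[Section 8.3]{Bob}.) For example, if
$d=k=1$ then $N^{(g)}_{1,n}=\max(|\cP_n|-1,0)$, so $\sigma_1^2(\infty)=1$. Our
terms $J_2,J_1,J_0$ equal $1,2,-2$, while without the indicator they would be
$1,6,2$. The example also shows that $J_0$ can be negative, so that positivity
requires an argument, and that the bound $\sigma_k^2\ge\gamma_k^2$ can be attained.
\end{rem}

\section{Random \v{C}ech Complexes}\label{sec:cech}

The simplices of the \v{C}ech complex $\check C(\cP,r)$ are the nonempty subsets
of $\cP$ that fit in a closed ball of radius $r$. Let $\chi_n$ be the Euler
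characteristic of $\check C(\cP_n,r_n)$.

\begin{cor}\label{cor:euler}
Under the assumptions of Section \ref{sec:results},
\[
\lim_{n\to\infty}n^{-1}\E\chi_n=
\begin{cases}
1&\lambda=0,\\
1+\sum_{k=1}^d(-1)^k\gamma_k(\lambda)&0<\lambda<\infty,\\
0&\lambda=\infty .
\end{cases}
\]
If $nr_n^d\ge D^\star\log n$, then $\E\chi_n\to1$.
\end{cor}

\section{Notation and Two Elementary Lemmas}\label{sec:notation}

The regimes differ only in the choice of a length scale. Put
\[
s_n:=\begin{cases}r_n&\lambda<\infty,\\ n^{-1/d}&\lambda=\infty,\end{cases}
\qquad\theta_n:=ns_n^d,\qquad a_n:=n\theta_n^k .
\]
Then $s_n\to0$, $\theta_n\to\theta<\infty$ and $r_n/s_n\to\rho$, with $\theta$ and
$\rho$ as in \eqref{eq:theta}. For $\lambda<\infty$ we have
$a_n=n^{k+1}r_n^{dk}$. The symbols $\const$ and $\kappa$ denote positive constants
that depend only on $d$, $f$ and $\sup_n\theta_n$, and may change from line to
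line.

We call a sequence of measurable functions $\varphi_n$ on $(\R^d)^m$
\emph{localized} if
\[
|\varphi_n(\bx)|\le\const\exp\big(-\kappa(\diam\bx/s_n)^d\big)
\qquad\text{whenever }f(x_1)\cdots f(x_m)>0 .
\]
Multiplication by $\diam\bx/s_n$ preserves this property. The first lemma is the
only place where the extra assumption for $\lambda=\infty$ is used.

\begin{lem}\label{lem:local}
For every set $\cY$ of $k+1$ points in $\{f>0\}$,
\begin{equation}\label{eq:void}
h_{r_n}(\cY)\,e^{-\nu_n(B(\cY))}\le\const\exp\big(-\kappa(R(\cY)/s_n)^d\big).
\end{equation}
For each $j$, the functions $h_{r_n}(\cY)h_{r_n}(\cY')K_j(\bx;\nu_n)$ are
localized.
\end{lem}

\begin{proof}
Suppose that $h_{r_n}(\cY)=1$, and write $R=R(\cY)$. If $\lambda<\infty$, then
$R\le s_n$ and \eqref{eq:void} is trivial. If $\lambda=\infty$, then $C(\cY)\in D$
by convexity, and $R\le\diam D$. Shrinking $D$ towards $C(\cY)$ by the factor
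$R/\diam D$ gives a subset of $D\cap\overline{B(\cY)}$. Hence
\[
\nu_n(B(\cY))\ge nf_{\min}\vol(D)\,(R/\diam D)^d=\kappa(R/s_n)^d .
\]

If the closures of $B$ and $B'$ are disjoint, then $j=0$ and the two terms in
\eqref{eq:K} cancel. Otherwise $\diam\bx\le4\max(R(\cY),R(\cY'))$. Both terms in
\eqref{eq:K} lie between $0$ and $\min(e^{-\nu_n(B)},e^{-\nu_n(B')})$, so it
remains to apply \eqref{eq:void} to the larger ball.
\end{proof}

\begin{lem}\label{lem:scale}
If the functions $\varphi_n$ on $(\R^d)^m$, $2\le m\le 2k+2$, are localized, then
\begin{equation}\label{eq:bound}
\int|\varphi_n|\,d\nu_n^m\le\const\,n\theta_n^{m-1}.
\end{equation}
If also $\varphi_n(x,x+s_n\by)\to\varphi(x,\by)$ for every Lebesgue point $x$ of
$f$ and every $\by$, then
\[
\frac1{n\theta_n^{m-1}}\int\varphi_n\,d\nu_n^m\ \longrightarrow\
\int_{\R^d}\int_{(\R^d)^{m-1}}f^m(x)\,\varphi(x,\by)\,d\by\,dx,
\]
and the last integral converges absolutely.
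\end{lem}

\begin{proof}
Substituting $\bx=(x,x+s_n\by)$ gives
\[
\frac1{n\theta_n^{m-1}}\int\varphi_n\,d\nu_n^m
=\int_{\R^d}f(x)\int_{(\R^d)^{m-1}}\varphi_n(x,x+s_n\by)
\prod_{i=1}^{m-1}f(x+s_ny_i)\,d\by\,dx .
\]
When $f(x)>0$, the inner integrand is bounded in absolute value by the integrable
function $\const\exp(-\kappa\max_i\|y_i\|^d)$. This proves \eqref{eq:bound}. At a
Lebesgue point, $f(x+s_n\,\cdot)\to f(x)$ in $L^1$ on bounded sets (Theorem
\ref{thm:lebesgue}). So the inner integrand converges to
$f^{m-1}(x)\varphi(x,\by)$ in measure on bounded sets. Now apply dominated
convergence, first in $\by$ and then in $x$.
\end{proof}

The pointwise limits that we need all follow from two facts. If $x$ is a Lebesgue
point and $A$ is a bounded Borel set, then
\begin{equation}\label{eq:pointwise}
\nu_n(x+s_nA)=\theta_n\int_Af(x+s_nz)\,dz\to\theta f(x)\vol(A),\qquad
h_{r_n}(x+s_n\cY)\to h_\rho(\cY).
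\end{equation}
The second holds because $h_{r_n}(x+s_n\cY)=h_{r_n/s_n}(\cY)$, and $r_n/s_n$
either equals $1$ or tends to infinity.

\section{Means and Variances}\label{sec:moments}

Let $w\le h$ be a measurable $\{0,1\}$-valued function of $(k+1)$-point sets, and
let $N[w]$ be the sum \eqref{eq:N} with $w$ in place of $h_{r_n}$. All its moments
are finite, since $N[w]\le|\cP_n|^{k+1}$.

\begin{lem}[Variance identity]\label{lem:identity}
We have
\begin{equation}\label{eq:identity}
\Var N[w]=\sum_{j=0}^{k+1}q_j\int w(\cY)\,w(\cY')\,K_j(\bx;\nu_n)\,
\nu_n^{m_j}(d\bx),
\end{equation}
and the term $j=k+1$ equals $\E N[w]$.
\end{lem}

\begin{proof}
Expand $N[w]^2$ as a sum over pairs $(\cY,\cY')$, and sort the pairs by
$j=|\cY\cap\cY'|$. Each pair arises from exactly $1/q_j$ ordered $m_j$-tuples
$\bx$ of distinct points. Apply the Mecke formula (Theorem \ref{thm:mecke}). The
probability that $\cP_n\cup\bx$ misses $B\cup B'$ is the first term of
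\eqref{eq:K}, so $\E N[w]^2$ is given by \eqref{eq:identity} with only that term
retained. The pairs with $j=k+1$ have $\cY=\cY'$, and contribute
\[
\E N[w]=\frac1{(k+1)!}\int w(\bx)\,e^{-\nu_n(B(\bx))}\,\nu_n^{k+1}(d\bx).
\]
Subtracting the square of this produces the second term of $K_0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:sub_mom}, \ref{thm:mean} and
\ref{thm:var}]
\emph{The limits.} Take $w=h_{r_n}$. By Lemmas \ref{lem:local} and
\ref{lem:scale} and \eqref{eq:pointwise}, the $j$-th term of \eqref{eq:identity}
is $n\theta_n^{m_j-1}(J_j+o(1))$. Since $m_j-1=k+(k+1-j)$,
\begin{equation}\label{eq:limits}
\frac{\E\Nk}{a_n}\to J_{k+1},\qquad
\frac{\Var\Nk}{a_n}\to v:=J_{k+1}+\sum_{j=0}^{k}\theta^{k+1-j}J_j .
\end{equation}
If $\lambda=0$, then $\theta=0$ and $v=J_{k+1}=\mu_k$, which is Theorem
\ref{thm:sub_mom}. If $\lambda>0$, then $a_n/n\to\theta^k$. We have
$\theta^kJ_{k+1}=\gamma_k(\lambda)$ and $\theta^kv=\sigma_k^2(\lambda)$, as
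required.

\emph{The radial formula.} Let $\lambda>0$. By scaling, the set of $\by$ with
$h(0,\by)=1$ and $R^d(0,\by)\le t$ has volume $V_kt^k$. Also
$\theta\rho^d=\lambda$. Hence, whenever $u^{k-1}\psi(u)$ is integrable on
$(0,\infty)$,
\begin{multline}\label{eq:radial}
\frac{\theta^k}{(k+1)!}\iint f^{k+1}(x)\,h_\rho(0,\by)\,
\psi\big(\theta\omega_df(x)R^d(0,\by)\big)\,d\by\,dx\\
=b_k\int f(x)\int_0^{\lambda\omega_df(x)}u^{k-1}\psi(u)\,du\,dx .
\end{multline}
Taking $\psi(u)=e^{-u}$ gives \eqref{eq:gamma2}. The last assertion of Theorem
\ref{thm:mean} follows by monotone convergence, since \eqref{eq:gamma2} shows that
$\gamma_k(\infty)=(k-1)!\,b_k$ does not depend on $f$, and its value can be read
from \eqref{eq:gamma1} with $f$ uniform on a unit cube.

\emph{Positivity.} Now take $\psi(u)=(k+1-u)e^{-u}$. Given that $\cP_n$ misses a
ball $B$, the mean of $|\cP_n|$ is $n-\nu_n(B)$. The Mecke formula adds $k+1$
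points, and so
\[
\Cov(\Nk,|\cP_n|)=\E\big\{\Nk(|\cP_n|-n)\big\}
=\frac1{(k+1)!}\int h_{r_n}(\bx)\,\psi\big(\nu_n(B(\bx))\big)\,
\nu_n^{k+1}(d\bx).
\]
The integrand is localized, by \eqref{eq:diam}, \eqref{eq:void} and the bound
$|\psi(u)|\le\const e^{-u/2}$. By Lemma \ref{lem:scale} and \eqref{eq:pointwise},
$n^{-1}\Cov(\Nk,|\cP_n|)$ converges to \eqref{eq:radial}. Since
\[
u^{k-1}\psi(u)=u^{k-1}e^{-u}+(u^ke^{-u})',
\]
and the derivative has a nonnegative integral over every interval $(0,T)$ with
$T\le\infty$, this limit is at least $\gamma_k(\lambda)$. Finally
$\Var|\cP_n|=n$, so the Cauchy--Schwarz inequality gives
$\sigma_k^2(\lambda)\ge\gamma_k(\lambda)^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:global}]
The difference is $N[w]\ge0$ with $w=h-h_{r_n}$, and $w(\cY)=1$ forces
$R(\cY)>r_n$. By \eqref{eq:void} for the sequence $r_n\equiv\infty$, on
$\{f>0\}^{k+1}$ we have
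\[
w(\bx)\,e^{-\nu_n(B(\bx))}\le
\const e^{-\kappa nr_n^d/2}\cdot h(\bx)\,e^{-\kappa nR^d(\bx)/2}.
\]
The function after the dot is localized, by \eqref{eq:diam}. Integrate, use
\eqref{eq:bound} with $\theta_n=1$, and rename $\kappa$.
\end{proof}

\section{Limit Distributions}\label{sec:dist}

For an open cube $Q$, let $N_Q$ be the number of sets $\cY$ counted in
\eqref{eq:N} for which $\overline{B(\cY)}\subset Q$. This is a function of
$\cP_n\cap Q$ alone, so disjoint cubes give independent variables.

\begin{lem}\label{lem:cut}
For every $n$ and every $L\ge1$, there is a deterministic finite family of
disjoint open cubes $Q$ of side $Ls_n$ such that $S_n:=\sum_QN_Q$ and
$M_n:=\Nk-S_n\ge0$ satisfy
\[
\E M_n+\Var M_n\le\const a_n/L .
\]
\end{lem}

\begin{proof}
Given a family of disjoint cubes, let $w(\cY)=1$ when $h_{r_n}(\cY)=1$ and
$\overline{B(\cY)}$ is contained in none of the cubes. Then $M_n=N[w]$. By Lemma
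\ref{lem:identity}, both $\E M_n$ and $\Var M_n$ are at most
\[
I(w):=\sum_{j=0}^{k+1}q_j\int w(\cY)\,h_{r_n}(\cY')\,|K_j(\bx;\nu_n)|\,
\nu_n^{m_j}(d\bx).
\]
First take all the cubes of a grid of mesh $Ls_n$, shifted by a uniform random
vector in $[0,Ls_n)^d$. A closed ball of radius $R$ meets a hyperplane of the grid
with probability at most $2dR/(Ls_n)$. By \eqref{eq:diam}, the average of $w(\cY)$
over shifts is therefore at most
\[
\frac{2d}{L}\cdot\frac{\diam\bx}{s_n}\,h_{r_n}(\cY).
\]
By Lemma \ref{lem:local} and \eqref{eq:bound}, the average of $I(w)$ is at most
$\const L^{-1}\sum_jn\theta_n^{m_j-1}\le\const a_n/L$. Fix a shift that does no
worse than the average. As finite subfamilies increase to the whole grid, their
values of $I$ converge to that of the grid, by dominated convergence. So a large
enough finite subfamily will do.
\end{proof}

Inside a cube we use only the trivial bound
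\begin{equation}\label{eq:trivial}
N_Q\le\binom{Z_Q}{k+1},\qquad Z_Q:=|\cP_n\cap Q| .
\end{equation}
Here $Z_Q$ is Poisson, and its mean $t_Q$ satisfies $t_Q\le\const\theta_nL^d$ and
$\sum_Qt_Q\le n$.

\begin{proof}[Proof of Theorem \ref{thm:clt} and of Theorem \ref{thm:sub_dist},
Part 3]
In all these cases $a_n\to\infty$, and the limit $v$ in \eqref{eq:limits} is
positive. Apply Lemma \ref{lem:cut} with $L=\log a_n$. Then $\Var M_n=o(a_n)$, and
hence $\Var S_n/a_n\to v$.

The polynomial $\binom z{k+1}^3$ has degree $3k+3$ and vanishes at $z=0,\dots,k$.
It is therefore a linear combination of the falling factorials of orders
$k+1,\dots,3k+3$. The factorial moment of order $i$ of $Z_Q$ is $t_Q^i$. So, by
\eqref{eq:trivial} and the boundedness of $\theta_n$,
\[
\sum_Q\E|N_Q-\E N_Q|^3\le8\sum_Q\E N_Q^3
\le\const\sum_Qt_Q\big(t_Q^{k}+t_Q^{3k+2}\big)
\le\const a_nL^{d(3k+2)}=o(a_n^{3/2}).
\]
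Lyapunov's theorem (Theorem \ref{thm:lyapunov}) gives
$a_n^{-1/2}(S_n-\E S_n)\law\cN(0,v)$. Since $a_n^{-1/2}(M_n-\E M_n)\to0$ in $L^2$,
the same holds for $\Nk$. It remains to recall that $v=\mu_k$ if $\lambda=0$, and
that $a_nv/n\to\sigma_k^2(\lambda)$ if $\lambda>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub_dist}, Parts 1 and 2]
If $a_n\to0$, then $\E\Nk^2=O(a_n)$ by \eqref{eq:limits}, which is Part 1.

Suppose that $a_n\to\alpha\in(0,\infty)$, and apply Lemma \ref{lem:cut} with
$L=\log n$. Then $M_n\to0$ in $L^2$, so $\E S_n$ and $\Var S_n$ both tend to
$\alpha\mu_k$. Put $p_Q:=\E N_Q$, so that $p_Q\le t_Q^{k+1}$ by
\eqref{eq:trivial}. Since $\theta_n=O(n^{-1/k})$, we have $\max_Qp_Q\to0$, and
thus $\sum_Qp_Q^2\to0$. By independence,
\[
\sum_Q\E\{N_Q(N_Q-1)\}=\Var S_n-\E S_n+\sum_Qp_Q^2\to0 .
\]
Let $z\in[0,1]$. By Taylor's formula, $\E z^{N_Q}$ and $e^{-(1-z)p_Q}$ differ from
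$1-(1-z)p_Q$ by at most $\E\{N_Q(N_Q-1)\}$ and $p_Q^2$, respectively. Both lie in
$[0,1]$, so taking products over $Q$ gives
\[
\big|\E z^{S_n}-e^{-(1-z)\E S_n}\big|
\le\sum_Q\big(\E\{N_Q(N_Q-1)\}+p_Q^2\big)\to0 .
\]
Hence $S_n$, and with it $\Nk$, converges in law to
$\mathrm{Poisson}(\alpha\mu_k)$.
\end{proof}

\section{The Euler Characteristic}\label{sec:euler}

\begin{proof}[Proof of Corollary \ref{cor:euler}]
Following \cite{BE}, we group the simplices by their smallest enclosing ball.
Recall that a closed ball containing a finite set $\sigma$ is the smallest such
ball exactly when its center lies in the convex hull of the points of $\sigma$ on
its boundary.

Let $\sigma\subset\cP_n$ have at least two points. Choose a minimal set $\cY$ of
these boundary points whose convex hull contains the center. By Carath\'eodory's
theorem, $\cY$ is affinely independent and $h(\cY)=1$, and the ball is
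$\overline{B(\cY)}$. Since $\cP_n$ is generic, the ball determines $\cY$, and the
subsets of $\cP_n$ with this smallest ball are exactly the sets $\cY\cup\cZ$ with
$\cZ\subset\cP_n\cap B(\cY)$. If $R(\cY)\le r_n$, their total contribution to
$\chi_n$ is
\[
\sum_{\cZ}(-1)^{|\cY|+|\cZ|-1}=(-1)^{|\cY|-1}\,
\ind\{\cP_n\cap B(\cY)=\emptyset\},
\]
and otherwise they are not simplices. Therefore
\[
\chi_n=|\cP_n|+\sum_{k=1}^d(-1)^k\Nk .
\]
The cases $\lambda<\infty$ now follow from Theorems \ref{thm:sub_mom} and
\ref{thm:mean}. For $r_n=\infty$ the complex is a full simplex, and the left side
is $\ind\{\cP_n\ne\emptyset\}$. Subtracting the two identities gives
\[
\E\chi_n=1-e^{-n}-\sum_{k=1}^d(-1)^k\,\E\{\Nkg-\Nk\}.
\]
By Proposition \ref{prop:global}, the sum is $o(n)$ when $\lambda=\infty$, and
$o(1)$ when $nr_n^d\ge D^\star\log n$.
\end{proof}

\appendix
\section{Three Classical Theorems}

\begin{thm}[Mecke formula, {\cite[Theorem 4.4]{LP}}]\label{thm:mecke}
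Let $\cP$ be a Poisson process on $\R^d$ with a finite, non-atomic intensity
measure $\nu$. For measurable $F\ge0$,
\[
\E\sum_{\bx}F(\bx,\cP)=\int\E F(\bx,\cP\cup\bx)\,\nu^m(d\bx),
\]
where the sum runs over ordered $m$-tuples of distinct points of $\cP$. The same
holds for signed $F$ if either side is finite for $|F|$.
\end{thm}

\begin{thm}[Lebesgue, {\cite[Theorem 7.7]{Rudin}}]\label{thm:lebesgue}
If $f\in L^1(\R^d)$, then almost every $x$ is a Lebesgue point of $f$. That is,
$\int_A|f(x+sz)-f(x)|\,dz\to0$ as $s\to0$, for every bounded Borel set $A$.
\end{thm}

\begin{thm}[Lyapunov, {\cite[Theorem 27.3]{Bill}}]\label{thm:lyapunov}
For each $n$, let $S_n$ be a finite sum of independent variables $X_{n,i}$, with
$\Var S_n>0$. If $\sum_i\E|X_{n,i}-\E X_{n,i}|^3=o((\Var S_n)^{3/2})$, then
$(S_n-\E S_n)/\sqrt{\Var S_n}\law\cN(0,1)$.
\end{thm}

\end{document}
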